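# A short proof of the Soloveichik–Winfree theorem on self-assembled shapes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Soloveichik and Winfree proved that a shape of Kolmogorov complexity $n$ needs $\Theta(n/\log n)$ tile types to self-assemble at some scale. We give a short, self-contained proof. The whole assembly is a chain of square space–time diagrams of Turing machines, all drawn by the same rules. The first diagram grows from a single tile because the unused part of its tape is grown backwards in time. No unpacking tiles, seed frame or local determinism theorem are needed. As by-products, the leading constant of the upper bound drops from $15$ to $4$, and the assembly has no mismatched bonds.

## 1. Introduction

### The theorem

We use the Tile Assembly Model as in [1]. A *tile type* is a unit square, not to be rotated, with a *bond type* on each side. Each bond type has an integer strength, and the bond type *null* has strength 0. Two abutting sides interact with that strength if their bond types are equal, and with strength 0 otherwise.

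A *tile system* consists of finitely many tile types, one seed tile placed in $\mathbb Z^2$, and a threshold $\tau$. A tile may be added at an empty cell if its interactions with its neighbours sum to at least $\tau$. The system *uniquely produces* an assembly $A$ if every assembly that can grow from the seed can grow on to $A$.

For a finite, nonempty, connected set $S\subset\mathbb Z^2$, let $S^c$ be obtained by replacing each cell by a $c\times c$ square. Two such sets have the same *shape* $\tilde S$ if a scaling of one is a translate of a scaling of the other. Fix a standard (additively optimal) universal machine $U$.

- $K(\tilde S)$ is the length of a shortest $U$-program that lists the cells of a set of shape $\tilde S$.
- $K_{sa}(\tilde S)$ is the least number of tile types in a system that uniquely produces an assembly of shape $\tilde S$.

Logarithms are binary.

**Theorem 1** ([1, Theorem 4.1]). *There are constants $a_0,a_1>0$ and $b_0,b_1$ such that, for every shape $\tilde S$,*
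$$a_0K(\tilde S)+b_0\;\le\;K_{sa}(\tilde S)\log K_{sa}(\tilde S)\;\le\;a_1K(\tilde S)+b_1 .$$

As in [1], our lower bound allows arbitrary strengths and thresholds, and our upper bound uses only $\tau=2$ and strengths $0,1,2$.

### Previous proofs

The lower bound is easy, so the issue is the upper bound. The proof in [1] gives $a_0=1/4-\varepsilon$ and $a_1=15+\varepsilon$. Its construction has four parts:

1. Special tiles, adapted from Adleman, Cheng, Goel and Huang [2], unpack a compressed program into bits.
2. A seed block runs four machine simulations around a frame so as to come out square. A variant uses one simulation and further filling tiles.
3. Growth blocks follow a spanning tree. Each runs a universal machine and splits its output with a "prism". The seed block must be large enough for all these computations to fit.
4. Unique production follows from a general theorem on local determinism and a case analysis of the mismatches between blocks.

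Later work in other models, from [3, 4] to [5], reuses this constructor and changes how its input is supplied. The closest thing to a simplification that I know is the construction of Furcy and Summers [6] for threshold 1 in three dimensions. Their blocks follow a Hamiltonian cycle, and each erases one move from a list. They still use an unpacking phase, a simulation phase, an output-shifting phase and three kinds of growth block. The last block then returns to fill in the unfinished seed block.

### What is new

The contribution is the construction in Section 4, which differs from these in three ways.

- **There is one gadget.** Every block is a space–time diagram. A head that always moves right visits $c$ cells in $c$ steps. Its diagram is therefore square, and its final tape can be read off the left, right or top side. So turning needs no separate mechanism.
- **One extra rule gives the seed block.** We reverse the direction of growth below the diagonal of the diagram. It then grows from one corner and is exactly square, with side equal to the running time.
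- **Nothing is unpacked by tiles.** The number of tile types is linear in the number of machine states, so compression becomes a three-line subroutine.

No bonds mismatch, so unique production is a single induction.

The supporting ideas are known. Simulating a machine with a strength-2 bond at the head, and completing a square from its diagonal, are standard [7]. Consuming one instruction per block along a Hamiltonian path is from [6]. Lemma 2 is an easy special case of local determinism [1], in the spirit of the input/output-marked tiles and self-describing circuits of [8]. Lemma 3 appears in [4], and Lemma 4 goes back to Chaitin [9]. All three are proved below, and no result on self-assembly is assumed.

## 2. The lower bound

This is the argument of [1]. Suppose a system with $r$ tile types uniquely produces an assembly of shape $\tilde S$. Then $\tau>0$, since otherwise growth never stops.

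Whether a tile can be added depends only on its type and on the set of sides where it matches its neighbours. So we describe the system by writing $r$ in unary, followed by this data for each tile type, the seed's first:

- its four bond types, as numbers below $4r$;
- 16 bits saying which sets of its sides have total strength at least $\tau$.

From this description a fixed program places the seed at the origin, adds tiles until none can be added, and lists the occupied cells. Hence $K(\tilde S)\le 4r\log r+O(r)$. This gives the left inequality for every $a_0<1/4$.

## 3. Three lemmas

### From arrows to tiles

We will draw the final assembly and read the tile types off the drawing. An *arrow* goes from a cell to an adjacent cell. It has a label and a weight, either 1 (*single*) or 2 (*double*).

Let $X\subset\mathbb Z^2$ be finite with at least two cells. A *wiring* of $X$ is an acyclic set of arrows between its cells, at most one per adjacent pair, in which one cell (the *source*) receives no arrow and every other cell receives total weight exactly 2.

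The *input* of a cell is the set of triples (compass direction, weight, label) of the arrows entering it. Its *output* is the corresponding set for the arrows leaving it. The wiring is *deterministic* if cells with equal inputs have equal outputs.

**Lemma 2.** *If $X$ has a deterministic wiring with $r$ distinct inputs, then a system with $r$ tile types and $\tau=2$ uniquely produces an assembly occupying exactly $X$.*

*Proof.* Use the triples as bond types, with strength equal to weight. For $z\in X$, let $A(z)$ be the tile type that shows the triple of each arrow at $z$ on the side it crosses, and null on the other sides. By determinism there are $r$ such types. The seed is the tile of the source.

Call $Y\subseteq X$ *closed* if it contains the source and no arrow enters it from $X\setminus Y$. The source alone is closed. Suppose $Y$ is closed and a tile of type $A(z')$ can be added to $A|_Y$ at a cell $z$.

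Every non-null bond facing $z$ belongs to an arrow from $Y$ to $z$. So $z\in X$, and to reach strength 2, all arrows entering $z$ must come from $Y$ and be matched. Bond types record directions, so the input of $z'$ contains that of $z$. No input has weight above 2, so the two inputs are equal. Thus $A(z')=A(z)$, and $Y\cup\{z\}$ is closed.

By induction, every assembly grown from the seed is $A|_Y$ for a closed $Y$. If $Y\neq X$, acyclicity gives a cell of $X\setminus Y$ whose incoming arrows all come from $Y$, and its tile can be added. So $A|_Y$ can grow on to $A$. ∎

### A path through the shape

**Lemma 3.** *The set $S^2$ has a Hamiltonian path, computable from $S$.*

*Proof.* Each cell of $S$ becomes a $2\times2$ square, which is a 4-cycle with one edge along each side. Add these squares one at a time, each adjacent to an earlier one. We maintain a cycle through all cells added so far that contains every edge of their 4-cycles not facing an added square.

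Start with one 4-cycle. To add a square $Q$ next to an earlier square $P$, replace the edge of $P$ facing $Q$ by the detour through the four cells of $Q$. The detour uses the three edges of $Q$ not facing $P$, so the invariant holds. At the end, delete one edge. ∎

### Machines with few states

Our Turing machines have one tape, with cells $1,2,\dots$ and blank symbol $\square$. A step writes a symbol, sets the state, and moves the head by $-1$, $0$ or $1$. A tape *spells* the word formed by its non-blank symbols. A machine *prints* $w$ if, started on cell 1 of a blank tape, it enters its halting state with the tape spelling $w$.

**Lemma 4.** *Let $F$ be a partial computable function from bit strings to words over a finite alphabet. If $F(p)$ is defined and $|p|=n$, then $F(p)$ is printed by a machine with $(1+o(1))\,n/\log n$ states, whose tape alphabet depends only on $F$.*

*Proof.* Cut $p$ into $m=\lceil n/\ell\rceil$ pieces of at most $\ell$ bits. For $0\le x<m$, let $f(x)$ be the number whose binary expansion is 1 followed by piece $x$. Put $f(m)=0$. Take states $\mathsf{read}_x$ for $0\le x\le m$ and $\mathsf{write}_y$ for $0\le y<2^{\ell+1}$, with the following instructions, all of which move right.

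| state | reads | writes | next state |
|---|---|---|---|
| $\mathsf{read}_x$, $x<m$ | $1$ | $1$ | $\mathsf{read}_{x+1}$ |
| $\mathsf{read}_x$ | $\square$ | $\square$ | $\mathsf{write}_{f(x)}$ |
| $\mathsf{write}_y$, $y>0$ | $\square$ | $1$ | $\mathsf{write}_{y-1}$ |

Started in $\mathsf{read}_0$ on $1^x$ followed by blanks, this subroutine reaches $\mathsf{write}_0$ leaving $1^x\square1^{f(x)}$.

Add a fixed main program that calls the subroutine on fresh tape, by entering $\mathsf{read}_0$ and resuming from $\mathsf{write}_0$. It obtains $f(0),f(1),\dots$ until the answer is 0. It then reassembles $p$, computes $F(p)$ and erases everything else.

There are $m+O(2^\ell)$ states. For large $n$ take $\ell=\lfloor\log n-2\log\log n\rfloor$, so that $m=(1+o(1))\,n/\log n$ and $2^\ell\le n/\log^2 n$. For small $n$ take $\ell=1$. ∎

## 4. The upper bound

Let $p$ be a program of length $n=K(\tilde S)$ listing a set $S$ of shape $\tilde S$. We construct a deterministic wiring of some $S^{2c}$ with $O(n/\log n)$ distinct inputs.

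### 4.1 Blocks

For any $c\ge2$, Lemma 3 arranges $S^{2c}$ as a sequence $B_0,\dots,B_N$ of $c\times c$ blocks, each sharing a side with the next. The side of $B_k$ facing $B_{k+1}$ is its *exit*.

We give each block its own coordinates $(i,j)\in\{1,\dots,c\}^2$, in one of the eight orientations of a square. Here $i$ is the column and $j$ the row. Words such as left, right, up and down refer to these coordinates, with $(1,1)$ at the bottom left.

Orient $B_0$ so that its exit is the top. Suppose $B_k$ has been oriented and $k<N$. Number the cells along its exit $e_1,\dots,e_c$, where
$$e_t=(1,t),\quad (c,t)\quad\text{or}\quad(t,c)$$
according as the exit is the left, right or top side. In each case $e_c$ lies in the top row. Orient $B_{k+1}$ so that its cell adjacent to $e_t$ is $(c+1-t,\,1)$. The bottom of $B_{k+1}$ then faces $B_k$, so it is not an exit, and we can continue.

The *type* $\theta_k$ of $B_k$ consists of its orientation and its exit (left, right, top or none). There are 32 possible types, which we use as tape symbols. The sequence $\theta_0,\dots,\theta_N$ is computable from $p$ and **does not depend on $c$**.

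### 4.2 A run of $c$ steps for each block

Write $\overline W$ for the reversal of a word $W$. Let $W_{N+1}$ be empty and put $W_k=\theta_k\overline{W_{k+1}}$. For example, $W_2=\theta_2\theta_4\cdots\theta_5\theta_3$.

**Run 0.** By Lemma 4, a machine $M$ with a fixed alphabet and $O(n/\log n)$ states prints $\overline{W_2}$. Make $M$ do nothing in its first step, and **let $c$ be its running time**. Run 0 is the computation of $M$. It uses only tape cells among $1,\dots,c$.

**Run $k$, for $1\le k\le N$.** Reverse the $c$ tape cells left by run $k-1$. Start on cell 1 in state $(\theta_k,\square)$ and make $c$ steps to the right. Call the second component of the state the *hand*. While the hand is blank, a step exchanges it with the scanned symbol. Once the hand is non-blank, steps change neither state nor tape. These states are fixed in number, and we take them distinct from those of $M$.

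Thus run $k$ picks up the first non-blank symbol, if there is one. By induction, its initial tape spells $W_{k+1}$. For $k<N$ it therefore ends in state $(\theta_k,\theta_{k+1})$, with the tape spelling $\overline{W_{k+2}}$.

### 4.3 The arrows

We draw run $k$ in block $B_k$, one step per row. Let $h_j$ be the tape cell scanned in step $j$. Let $q_j$ be the state, and $a(i,j)$ the symbol in tape cell $i$, after that step. Call $(h_j,j)$ the *head cell* of row $j$. We have $h_1=1$, and for $j\ge2$,
$$h_j<j\ \text{ in }B_0,\qquad h_j=j\ \text{ in every other block.}\tag{1}$$

Arrows are single unless stated otherwise. A *star* is one extra bit of a label. It warns the receiving cell that it must send a double arrow.

1. **Rows.** Join adjacent cells of row $j$ by arrows pointing away from the head cell. Label them with the *report* $(q_j,a(h_j,j))$. If step $j$ moves the head along one of them, star that arrow.

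2. **Columns.** For $j<c$, cell $(i,j)$ sends up an arrow labelled $a(i,j)$. If it enters a head cell, it is double and also carries $q_j$.

3. **Exit.** For $k<N$, cell $e_t$ sends into $B_{k+1}$ an arrow labelled $a(t,c)$. The arrow from $e_c$, which enters the head cell $(1,1)$, is double and also carries the state $(\theta_{k+1},\square)$.

4. **Start, in $B_0$ only.** Reverse the arrow from $(i,j)$ to $(i,j+1)$ whenever $j<i$. Double the row arrow entering $(j,j)$ for $j>1$. Star the arrow going up from $(j,j)$ for $j<c$.

5. **Flags.** The *flag* of an integer says whether it is $0$, $-1$ or neither modulo $c$. Along any arrow, one of the two global coordinates of $\mathbb Z^2$ is constant. Add its flag to the label.

By Rule 3 and the choice of orientations, the bottom row of $B_{k+1}$ receives exactly the initial configuration of run $k+1$. By (1), the arrows reversed in Rule 4 are single and carry blanks. The flags of a cell's two global coordinates say which sides of its block it touches.

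```
  ↑   ↑   ↑   ⇑
  H → o → o ⇒ o          o ← o ← o ← H ⇒
  ⇑   ↑   ↑   ↓          ↑   ↑   ↑   ⇑
  o ← H ⇒ o → o          o ← o ← H → o →
  ↑   ⇑   ↓   ↓          ↑   ↑   ⇑   ↑
  H ⇒ o → o → o          o ← H → o → o →
  ⇑   ↓   ↓   ↓          ↑   ⇑   ↑   ↑
  H → o → o → o          H → o → o → o →
                         ⇑   ↑   ↑   ↑
```

*Figure. The arrows for $c=4$, without labels. H marks head cells. On the left is $B_0$, with the source at its bottom left. On the right is a later block whose exit is its right side.*

### 4.4 The arrows form a wiring

Cell $(1,1)$ of $B_0$ receives nothing. By (1), every other cell is of exactly one of four kinds, and each kind receives total weight 2.

| kind | cells | incoming arrows |
|---|---|---|
| head | head cells | double from below |
| diagonal | $i=j$ in $B_0$ | double from the left |
| lower | $i>j$ in $B_0$ | single from the left, single from above |
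| ordinary | all others | single along the row, single from below |

To see acyclicity, first list the cells of $B_0$ with $i\le j$, row by row, each row outwards from its head cell. Next list the lower cells by increasing $i-j$. Then list $B_1,\dots,B_N$ in turn, again row by row and outwards from the head cells. Every arrow points forward in this list.

### 4.5 The wiring is deterministic

Only the source has empty input. Let $z$ be any other cell, say $(i,j)$ in $B_k$. We recover its output from its input and the fixed data $M,\theta_0,\theta_1$.

**(a) The block type and the kind of $z$.** Exactly one incoming arrow carries a state. If it is a state of $M$, then $k=0$. Otherwise its first component is $\theta_k$. Either way we know the orientation and exit of the block. The table then gives the kind of $z$.

**(b) The report and $a(i,j)$.** A head cell receives the state and the scanned symbol, which determine step $j$. Any other cell receives the report on its row arrow. Its symbol $a(i,j)$ is the one arriving from below, or $\square$ if none arrives from below.

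**(c) Both flags of $z$.** Two incoming arrows are perpendicular, so they supply both flags. A double arrow supplies one, and we find the other as follows.

- If $z$ is a diagonal cell, or a head cell with $k\ge1$, then $i=j$. Given the orientation, one flag determines the other.
- If $z$ is a head cell of $B_0$, the missing flag is that of its row. Here $j>1$, and $j=c$ exactly when step $j$ halts $M$.

So we know which sides of the block $z$ touches, and the flag of every outgoing arrow.

**(d) The outgoing arrows inside the block.** These are as follows, omitting any that would leave the block, which (c) detects.

- A head cell sends the report both ways and stars the arrow in the direction of its move, if it moves. Any other cell passes the report on, unstarred. A row arrow is double exactly when it goes right from a cell that received a star from below.
- Diagonal and lower cells send a single, unstarred $\square$ down.
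- All cells except lower cells send $a(i,j)$ up. This arrow is starred exactly when $z$ is a diagonal cell. It is double, and carries $q_j$, exactly when $z$ received a starred row arrow or is a head cell whose head does not move.

**(e) The exit arrow.** By (a) and (c), we know whether $z$ is some $e_t$, and whether $t=c$.

- If the exit is the top, then $z=(t,c)$, and (b) gives $a(t,c)$.
- Otherwise $k\ge1$ and $z$ lies in row $t$. Its report contains $a(t,t)$. This equals $a(t,c)$ because the head never returns to tape cell $t$.

The cell $e_c$ also needs $\theta_{k+1}$. For $k=0$ this is fixed data. For $k\ge1$ it is in the report, because $e_c$ lies in row $c$ and $q_c=(\theta_k,\theta_{k+1})$.

Hence equal inputs give equal outputs.

### 4.6 Counting

An input consists of at most two arrows and mentions at most one state. Everything else in it (directions, weights, tape symbols, stars and flags) ranges over a fixed finite set. There are $O(n/\log n)$ states, and hence $O(n/\log n)$ distinct inputs.

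By Lemma 2 there is a constant $C$ such that, for large $n$,
$$K_{sa}(\tilde S)\le Cn/\log n\le n,\qquad\text{and so}\qquad K_{sa}(\tilde S)\log K_{sa}(\tilde S)\le Cn .$$
The finitely many shapes with smaller $n$ are absorbed into $b_1$. This proves Theorem 1. ∎

## 5. By-products

This section is not needed for Theorem 1. It shows that the simpler construction also recovers the finer conclusions about the constant, the scale and Wang tilings in [1].

**Proposition 5.** *Theorem 1 holds with $a_1=4+\varepsilon$ for every $\varepsilon>0$.*

*Proof.* Let $M$ do nothing for three steps instead of one. In $B_0$, delete the reports from the row arrows, keeping only $q_j$ on the starred ones. The argument of §4.5 still applies. Apart from being passed on, the deleted data served only to recognise that $k=0$, and the absence of a full report now shows this.

Suppose $q_j=\mathsf{read}_x$ with $x\ge1$, and put $h=h_{j+1}$. Step $j$ moves right, $4\le j<c$, and $2\le h\le j-2$. This occurrence of the state enters just two cells:

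- $(h,j)$ receives it on a starred single arrow from the left, together with an unstarred symbol from below;
- $(h,j+1)$ receives it, with the same symbol, on an unstarred double arrow.

All flags on these arrows are "neither", and the symbol is $1$ or $\square$. So each of these $m$ states occurs in at most four inputs. All other inputs number $O(2^\ell)$. The total is $4m+O(2^\ell)=(4+o(1))\,n/\log n$, and we conclude as in §4.6. ∎

**The scale.** The scale is $2c$. The table lookups, the Hamiltonian path and the word $W_2$ can all be computed in polynomial time. So $c$ is polynomial in $n$ and the running time of $U$ on $p$, as in [1].

**Wang tilings.** In the assembly $A$ of Lemma 2, all abutting sides match and all exposed sides are null. So $A$ extends to a matching tiling of the plane by adding the all-null tile. Conversely, every matching tiling by these tiles that contains the seed agrees with $A$ on $X$. Indeed, by induction along the arrows, its tile at $z\in X$ shows the whole input of $z$, and is therefore $A(z)$. Thus the same tiles prove the upper bound for Wang tilings [1, Theorem 6.1], for which [1] adds a capping layer to its construction.
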